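# Over-parameterized Tensor-on-Tensor Regression: A Short Convergence Proof for Riemannian Gradient Descent and Gauss-Newton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zhang showed that Riemannian gradient descent (RGD) and Riemannian Gauss-Newton (RGN) keep their linear and quadratic convergence rates in tensor-on-tensor regression when the Tucker rank is overspecified. We give a short, self-contained proof. One algebraic identity writes the true parameter as a tangent vector plus a second-order remainder, whatever the rank of the iterate. A second identity describes a step of either algorithm. The argument needs neither a splitting of singular subspaces nor a restricted orthogonality lemma, and it uses a single isometry constant. It gives the RGD theorem with the same conclusion under weaker hypotheses. The RGN theorem is false as originally stated, because it lacks a noise condition and fails at iteration zero. We give a counterexample and prove the corrected theorem, with the original constants or better.

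**Keywords:** tensor-on-tensor regression, over-parameterization, Riemannian optimization, Tucker rank.

## 1. Introduction

Regression problems in imaging and relational data often have arrays as both covariates and responses. *Tensor-on-tensor regression* (Lock, 2018) describes such data by

$$
\mathcal Y_i=\langle\mathcal A_i,\mathcal X^*\rangle_*+\mathcal E_i,\qquad i=1,\dots,n .
$$

The covariates $\mathcal A_i$ have order $d$, and the responses $\mathcal Y_i$ and errors $\mathcal E_i$ have order $m$. The parameter $\mathcal X^*\in\mathbb R^{p_1\times\cdots\times p_N}$ has order $N=d+m$, and $\langle\cdot,\cdot\rangle_*$ contracts its first $d$ modes. Stacking the samples gives

$$
\mathcal Y=\mathscr A(\mathcal X^*)+\mathcal E, \tag{1}
$$

where $\mathscr A$ is linear. Scalar-on-tensor, tensor-on-vector and matrix trace regression are special cases.

The Tucker rank $\mathbf r^*$ of $\mathcal X^*$ is rarely known, so one fits the model with an input rank $\mathbf r\ge\mathbf r^*$. The main theorems of Luo and Zhang (2024, Theorems 1 and 2), cited below as [LZ], say that RGD and RGN tolerate this overspecification. Our references to [LZ] follow its arXiv text.

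### 1.1. Central Questions

When $\mathbf r\ne\mathbf r^*$, the target lies on the boundary of the working manifold, and some singular values of the iterates may tend to zero. The proof in [LZ] therefore splits each singular basis of the iterate into leading and excess columns, and applies a subspace perturbation theorem to the leading part.

> *1. Can the analysis ignore the singular values of the iterate altogether?*

That proof then treats the two algorithms separately and brings in a second isometry constant, of order $2\mathbf r+\mathbf r^*$.

> *2. Does one calculation cover both algorithms, and which hypotheses does it need?*

### 1.2. Our Contributions

**(A tangent approximation for every input rank)** We write down a tangent vector within $\sqrt{N-1}\,\|\mathcal X-\mathcal X^*\|_{\rm F}^2/\underline\lambda$ of $\mathcal X^*$. Here $\mathcal X$ is the iterate and $\underline\lambda$ is the least nonzero singular value of the matricizations of $\mathcal X^*$. Only matricizations of $\mathcal X^*$ are inverted, so over-parameterization needs no separate treatment.

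**(One recursion for both algorithms)** RGD and RGN differ only in the linear map applied to the gradient, and we analyze them together. The normal component of $\mathcal X^*$ has Tucker rank at most $2\mathbf r$, so Cauchy–Schwarz controls the one cross term. Table 1 compares the ingredients.

| | [LZ] | This paper |
|---|---|---|
| Leading/excess splitting of singular bases | used | not used |
| Subspace perturbation theorem | cited | not used |
| Restricted orthogonality and cross-term lemmas | used | not used |
| Isometry constants | $R_{2\mathbf r}$, $R_{2\mathbf r+\mathbf r^*}$ | $R_{2\mathbf r}$ |
| One-step analyses | two | one |
| Constant in the tangent approximation | $2N$ | $\sqrt{N-1}$ |

*Table 1. Ingredients of the two convergence proofs.*

**(The correct form of the RGN theorem)** Theorem 2 of [LZ] allows arbitrary noise. A $2\times2$ example shows that some noise condition is necessary. The condition we impose is weaker than the one implicit in the original proof.

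### 1.3. Related Prior Work

Three lines of work are relevant.

First, quadratic bounds on the normal component are well known when the two ranks agree. Wei et al. (2016) give the matrix bound, and Cai et al. (2020) give a Tucker bound with a constant exponential in $N$. Luo and Zhang (2023) make the constant linear in $N$ by a telescoping sum, and [LZ, Lemma 3] extends their argument to unequal ranks. These last two arguments are the closest to ours. Budzinskiy and Zamarashkin (2021) and Bachmayr et al. (2023) prove related curvature estimates for two points of one fixed-rank manifold. We claim no priority for our constant in the equal-rank case.

Second, several devices below are borrowed. The telescoping sum and Lemma 2 come from the theory of the higher-order SVD (De Lathauwer et al., 2000; Vannieuwenhoven et al., 2012). Bounding a product of projectors through a pseudoinverse is classical (Wedin, 1973) and also underlies Wei et al. (2016). The overall plan of bounding a tangent step, retracting and iterating is that of Wei et al. (2016) and [LZ]. Our additions are the explicit tangent approximant (10) and the joint treatment of the two updates under one isometry constant.

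Third, recent work studies block-weighted RGD for Tucker tensors under an isometry condition of order $2\mathbf r$ (Zhou and Zhang, 2026), and the sample complexity of RGN for matrices (Wu et al., 2026). Both use the exact rank. We know of no proof of the over-parameterized theorems other than the one in [LZ].

### 1.4. Organization of the Paper

Section 2 recalls the geometry and the algorithms. Section 3 states the convergence theorems and compares them with [LZ]. Section 4 presents the two lemmas behind them, and Section 5 concludes. All proofs are in Supplements A–C.

### 1.5. Notation and Preliminaries

We write $\|\cdot\|_{\rm F}$ for the Frobenius norm, $\|\cdot\|$ for the operator norm and $\dagger$ for the pseudoinverse. The mode-$k$ matricization is $\mathcal M_k$, and its inverse map is $\mathcal T_k$. The columns of $\mathcal M_k(\mathcal Z)$ are the mode-$k$ fibers of $\mathcal Z$. The Tucker rank is the tuple $(\operatorname{rank}\mathcal M_k(\mathcal Z))_{k\le N}$. Ranks are compared entrywise, and a rank bound exceeding $p_k$ is read as $p_k$.

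A $p_k\times p_k$ matrix with subscript $k$ acts on tensors along mode $k$:

$$
B_k\mathcal Z:=\mathcal T_k\big(B_k\mathcal M_k(\mathcal Z)\big).
$$

Then $\|B_k\mathcal Z\|_{\rm F}\le\|B_k\|\|\mathcal Z\|_{\rm F}$. Actions along different modes commute, and an action along one mode cannot increase the rank in another.

Given orthogonal projectors $P_1,\dots,P_N$, put $Q_k=I-P_k$, $\Pi_k=P_1\cdots P_k$ and $\Pi_0=I$. Since $\Pi_{k-1}-\Pi_k=Q_k\Pi_{k-1}$,

$$
I=\Pi_N+\sum_{k=1}^N Q_k\Pi_{k-1}. \tag{2}
$$

The $N+1$ terms are orthogonal projectors with mutually orthogonal ranges, because $P_kQ_k=0$.

We also use the theorem of Eckart and Young (1936). If $P$ projects onto $r$ leading left singular vectors of a matrix $A$, then $\|A-PA\|_{\rm F}\le\|A-C\|_{\rm F}$ for every $C$ of rank at most $r$.

## 2. Riemannian Optimization for Tensor-on-Tensor Regression

### 2.1. Geometry of the Tangent Space

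Let $\mathcal X$ have Tucker rank $\mathbf r$. Let $U_k$ and $V_k$ be orthonormal bases, each with $r_k$ columns, of the column and row spaces of $\mathcal M_k(\mathcal X)$. Set $P_k=U_kU_k^\top$. The columns of $V_k$ lie in $\bigotimes_{j\ne k}\operatorname{range}(U_j)$. The orthogonal projector onto the tangent space $T$ of the rank-$\mathbf r$ manifold at $\mathcal X$ is (Koch and Lubich, 2010)

$$
P_T\mathcal Z=\Pi_N\mathcal Z+\sum_{k=1}^N\mathcal T_k\big(Q_k\mathcal M_k(\mathcal Z)V_kV_k^\top\big). \tag{3}
$$

If an iterate has rank below $\mathbf r$, complete $U_k$ and $V_k$ to $r_k$ columns in any way that keeps the stated inclusion for $V_k$. The terms of (3) are still projectors with mutually orthogonal ranges. We let $T$ be the range of their sum, and all results below hold unchanged.

**Lemma 1 (Tangent vectors).**

1. $T$ contains the range of $\Pi_N$, and it contains $B_k\mathcal X$ for every $k$ and every matrix $B_k$. In particular $\mathcal X\in T$.
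2. Every element of $T$ has Tucker rank at most $2\mathbf r$, and $\mathcal X^*-P_T\mathcal X^*$ has Tucker rank at most $\mathbf r+\mathbf r^*$.

### 2.2. The Two Algorithms

Both algorithms start from a tensor $\mathcal X^0$ of Tucker rank $\mathbf r$. At step $t$, let $T$ be the tangent space at $\mathcal X^t$, and let $\mathcal G=P_T\mathscr A^*(\mathscr A(\mathcal X^t)-\mathcal Y)$ be the Riemannian gradient. The tangent updates are

$$
\begin{aligned}
\text{RGD:}\quad&\mathcal X^{t+0.5}=\mathcal X^t-\alpha_t\mathcal G,\qquad \alpha_t=\|\mathcal G\|_{\rm F}^2/\|\mathscr A(\mathcal G)\|_{\rm F}^2,\\
\text{RGN:}\quad&\mathcal X^{t+0.5}=\operatorname*{arg\,min}_{\mathcal Z\in T}\|\mathcal Y-\mathscr A(\mathcal Z)\|_{\rm F}^2 .
\end{aligned}
$$

If $\mathcal G=0$, take $\alpha_t=1$. The next iterate is $\mathcal X^{t+1}=\mathcal H_{\mathbf r}(\mathcal X^{t+0.5})$.

The retraction is $\mathcal H_{\mathbf r}(\mathcal Z)=\widehat P_1\cdots\widehat P_N\mathcal Z$. Here $\widehat P_k$ projects onto $r_k$ leading left singular vectors of $\mathcal M_k(\mathcal Z)$ (T-HOSVD) or of $\mathcal M_k(\widehat P_1\cdots\widehat P_{k-1}\mathcal Z)$ (ST-HOSVD). Put $\gamma=\sqrt N+1$.

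**Lemma 2 (Retraction).** If $\mathbf r\ge\mathbf r^*$, then both retractions satisfy $\|\mathcal H_{\mathbf r}(\mathcal Z)-\mathcal X^*\|_{\rm F}\le\gamma\|\mathcal Z-\mathcal X^*\|_{\rm F}$ for every $\mathcal Z$.

## 3. Theory of RGD/RGN

**Definition 1 (Tensor restricted isometry; Rauhut et al., 2017).** For a rank tuple $\mathbf s$, let $R_{\mathbf s}$ be the least number such that

$$
(1-R_{\mathbf s})\|\mathcal Z\|_{\rm F}^2\le\|\mathscr A(\mathcal Z)\|_{\rm F}^2\le(1+R_{\mathbf s})\|\mathcal Z\|_{\rm F}^2
$$

for all $\mathcal Z$ of Tucker rank at most $\mathbf s$.

From now on $\mathbf r\ge\mathbf r^*$ and $R:=R_{2\mathbf r}<1$. Define

$$
e_t=\|\mathcal X^t-\mathcal X^*\|_{\rm F},\qquad
\underline\lambda=\min_k\sigma_{r_k^*}(\mathcal M_k(\mathcal X^*)),\qquad
\xi=\|(\mathscr A^*(\mathcal E))_{\max(2\mathbf r)}\|_{\rm F}.
$$

The subscript $\max(2\mathbf r)$ denotes a best approximation of Tucker rank at most $2\mathbf r$. Equivalently, $\xi$ is the maximum of $\langle\mathcal V,\mathscr A^*(\mathcal E)\rangle$ over unit tensors $\mathcal V$ of Tucker rank at most $2\mathbf r$. The error floor and the convergence radius are given by

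$$
b=\frac{\gamma\,\xi}{1-R},\qquad \rho=\frac{(1-R)\,\underline\lambda}{8\gamma\sqrt{N-1}} .
$$

In the vector case $N=1$, read $\rho=\infty$.

**Theorem 1 (Convergence of RGD).** Suppose $R\le1/(8\gamma+1)$, $e_0\le\rho$ and $2b\le\rho$. Then the RGD iterates satisfy

$$
e_t\le2^{-t}e_0+\frac{2(\sqrt N+1)}{1-R}\,\xi\qquad\text{for all }t\ge0 .
$$

**Theorem 2 (Convergence of RGN).** Suppose $e_0\le\rho$ and $2b\le\rho$. Then the RGN iterates satisfy

$$
e_t\le4^{1-2^t}e_0+\frac{2(\sqrt N+1)}{1-R}\,\xi\qquad\text{for all }t\ge0 .
$$

For $t\ge1$, the factor $4^{1-2^t}$ is at most $2^{-2^t}$.

When $\mathcal E=0$, we have $b=\xi=0$, and the iterates converge to $\mathcal X^*$ linearly and quadratically, respectively. For the comparison with [LZ], put $\kappa=1+R_{2\mathbf r+\mathbf r^*}-R$ and note that $\kappa\ge1$.

**Remark 1 (The RGD theorem of [LZ]).** That theorem has the same conclusion as Theorem 1. In our notation, its hypotheses are

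$$
R\le\frac1{8\gamma+1},\qquad e_0\le\frac{R\underline\lambda}{N\kappa},\qquad 2b\le\frac{R\underline\lambda}{N\kappa}.
$$

The first gives $R\le(1-R)/(8\gamma)$, so $R\underline\lambda/(N\kappa)\le\rho$. Hence Theorem 1 contains it in full. Our radius also stays positive as $R\to0$.

**Remark 2 (The RGN theorem of [LZ]).** That theorem assumes only $R<1$ and

$$
e_0\le\frac{(1-R)\underline\lambda}{4N\gamma\kappa}, \tag{4}
$$

and asserts

$$
e_t\le2^{-2^t}e_0+2b\qquad\text{for all }t\ge0. \tag{5}
$$

Since $2\sqrt{N-1}\le N$, condition (4) implies $e_0\le\rho$. Theorem 2 therefore gives (5) whenever $t\ge1$ and $2b\le\rho$.

Neither qualification can simply be deleted. For $t=0$ and $\mathcal E=0$, inequality (5) reads $e_0\le e_0/2$. For the noise condition we have the following example.

**Proposition 1 (RGN needs a noise condition).** There are $2\times2$ matrix trace regression problems with $\mathbf r=\mathbf r^*=(1,1)$, $R<1$, $e_0=0$ and $2b<41$ in which RGN has arbitrarily large $e_2$. Thus (4) does not imply (5), even for $t\ge1$.

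**Remark 3 (Conditions).** Our noise condition $2b\le\rho$ is equivalent to

$$
\underline\lambda\ge\frac{16\sqrt{N-1}\,\gamma^2\,\xi}{(1-R)^2}.
$$

The RGN proof in [LZ] has two phases and needs the iterates to stay in the second phase once they enter it. Its estimates ensure this when $\underline\lambda\ge8N\kappa\gamma^2\xi/(1-R)^2$, which is a stronger requirement than ours. The excluded regime needs no iteration: if $e_0\le\rho<2b$, then $\mathcal X^0$ already has the target accuracy $2b$.

## 4. Technical Contributions

**A tangent approximation without rank restrictions.** The first lemma holds whether $\mathbf r$ is larger or smaller than $\mathbf r^*$, and at any distance from $\mathcal X^*$.

**Lemma 3 (Normal component).** Let $T$ be the tangent space at $\mathcal X$. Then

$$
\|\mathcal X^*-P_T\mathcal X^*\|_{\rm F}\le\frac{\sqrt{N-1}}{\underline\lambda}\,\|\mathcal X^*-\mathcal X\|_{\rm F}^2 .
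$$

The idea is that the part of $\mathcal X^*$ missed by $P_k$ equals $B_k\mathcal X^*$ for a small matrix $B_k$. Replacing $\mathcal X^*$ by $\mathcal X$ in this expression produces a tangent vector, and the error is a product of two small quantities.

**A common one-step bound.** Each algorithm applies an approximate inverse of the restricted Gram operator to the gradient. For RGN the inverse is exact.

**Lemma 4 (One step).** Let $q=2R/(1-R)$ for RGD and $q=0$ for RGN. Then, for every $t\ge0$,

$$
e_{t+1}\le\gamma q\,e_t+\frac{e_t^2}{4\rho}+b. \tag{6}
$$

## 5. Conclusion and Discussions

The local theory of over-parameterized RGD and RGN follows from the two identities (10) and (11) and a scalar induction. The singular values of the iterate appear in neither identity, which explains why the algorithms need no modification when the rank is overspecified.

The initialization guarantees, minimax bounds and low-degree lower bound of [LZ] are separate results, and we have not reproved them. Our counterexample has $R$ close to one. We do not know whether the noise condition for RGN can be removed when $R$ is small.

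# Supplement

## A. Proofs in Section 2

### A.1. Proof of Lemma 1

The range of each term of (3) lies in $T$. Write $B_k\mathcal X=P_kB_k\mathcal X+Q_kB_k\mathcal X$. The first part is fixed by $\Pi_N$. The second is fixed by the $k$th term of the sum in (3), since $\mathcal M_k(\mathcal X)V_kV_k^\top=\mathcal M_k(\mathcal X)$. This proves part 1.

Every term of (3) other than the $k$th has its mode-$k$ fibers in $\operatorname{range}(U_k)$. The mode-$k$ fibers of $P_T\mathcal Z$ therefore lie in

$$
\operatorname{range}(U_k)+\operatorname{range}(\mathcal M_k(\mathcal Z)V_k),
$$

which has dimension at most $2r_k$. Taking $\mathcal Z=\mathcal X^*$ shows that the mode-$k$ fibers of $\mathcal X^*-P_T\mathcal X^*$ lie in $\operatorname{range}(U_k)+\operatorname{range}(\mathcal M_k(\mathcal X^*))$. This space has dimension at most $r_k+r_k^*$. ∎

### A.2. Proof of Lemma 2

Form $\widehat Q_k$ and $\widehat\Pi_k$ from the projectors $\widehat P_k$. Both $\mathcal X^*$ and $\widehat\Pi_{k-1}\mathcal X^*$ have mode-$k$ rank at most $r_k$. The Eckart–Young theorem gives

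$$
\begin{aligned}
\text{T-HOSVD:}\quad&\|\widehat Q_k\widehat\Pi_{k-1}\mathcal Z\|_{\rm F}\le\|\widehat Q_k\mathcal Z\|_{\rm F}\le\|\mathcal Z-\mathcal X^*\|_{\rm F},\\
\text{ST-HOSVD:}\quad&\|\widehat Q_k\widehat\Pi_{k-1}\mathcal Z\|_{\rm F}\le\|\widehat\Pi_{k-1}(\mathcal Z-\mathcal X^*)\|_{\rm F}\le\|\mathcal Z-\mathcal X^*\|_{\rm F}.
\end{aligned}
$$

By the orthogonality in (2), $\|\mathcal Z-\mathcal H_{\mathbf r}(\mathcal Z)\|_{\rm F}\le\sqrt N\|\mathcal Z-\mathcal X^*\|_{\rm F}$. The triangle inequality finishes the proof. ∎

## B. Proofs in Section 3

The two theorems use only inequality (6), which is proved in Supplement C.

### B.1. Proof of Theorem 1

The assumption on $R$ says that $\gamma q\le1/4$. If $e_t\le\rho$, then (6) gives

$$
e_{t+1}\le e_t/2+b\le\rho .
$$

By induction this holds for every $t$. Summing the geometric series gives $e_t\le2^{-t}e_0+2b$. ∎

### B.2. Proof of Theorem 2

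Put $u_t=4^{1-2^t}e_0$. Since $e_0\le\rho$, we have $u_t^2/(4\rho)\le u_{t+1}$. We show that $e_t\le u_t+2b$.

This is clear for $t=0$, and (6) gives $e_1\le u_1+b$. For $t\ge1$ we have $u_t+b\le\rho/4+\rho/2\le\rho$. The induction hypothesis and (6) then give

$$
e_{t+1}\le\frac{(u_t+2b)^2}{4\rho}+b=\frac{u_t^2}{4\rho}+\frac{u_t+b}{\rho}\,b+b\le u_{t+1}+2b. \qquad∎
$$

### B.3. Proof of Proposition 1

**The instance.** Let $u=(2,-1)^\top/\sqrt5$ and $v=(1,2)^\top/\sqrt5$. Set

$$
X^*=X^0=\begin{pmatrix}5&0\\0&0\end{pmatrix},\qquad
Z=\begin{pmatrix}-3&2\\2&0\end{pmatrix}=-4uu^\top+vv^\top,\qquad
J=\frac1{\sqrt2}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

The matrices $F=Z-X^*$, $K=vv^\top$ and $J$ are mutually orthogonal, with norms $\sqrt{72}$, $1$ and $1$. Fix $s\in(0,1)$ and put $c=\sqrt{1-s^2}$. Let $\Gamma$ be the orthogonal projector onto $\operatorname{span}\{F,\ cJ+sK\}$, and define

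$$
\mathscr A(V)=\operatorname{vec}\big(V-(1-s)\Gamma V\big),\qquad \mathcal E=\mathscr A(F).
$$

Then $\mathcal Y=\mathscr A(Z)$ and $\mathscr A^*\mathscr A=I-c^2\Gamma$. Hence $R=1-s^2$ and $\xi=s^2\sqrt{72}$. It follows that $2b=2(\sqrt2+1)\sqrt{72}<41$ for every $s$.

**First iteration.** The tangent space at $X^0$ consists of the matrices whose $(2,2)$ entry is zero, so it contains $Z$. Thus $X^{0.5}=Z$ and $X^1=-4uu^\top$.

**Second iteration.** The tangent space at $X^1$ is $K^\perp$. We claim that

$$
X^{1.5}=-4uu^\top-\tau J,\qquad \tau=\frac{c^3}{s(1+c^2)}. \tag{7}
$$

This matrix lies in $K^\perp$, and subtracting it from $Z$ leaves $K+\tau J$. Moreover,

$$
\mathscr A^*\mathscr A(K+\tau J)=K+\tau J-c^2(s+\tau c)(cJ+sK).
$$

The coefficient of $J$ on the right is $\tau(1-c^4)-c^3s=0$. The right side is therefore a multiple of $K$, so the normal equations on $K^\perp$ hold. This proves (7).

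The singular values of $X^{1.5}$ are $\sqrt{4+\tau^2/2}\pm2$. They are distinct, so both retractions return the rank-one truncated SVD. Hence $e_2\ge\tau/\sqrt2-5$, which tends to infinity as $s\to0$. ∎

## C. Proofs in Section 4

### C.1. Proof of Lemma 3

If $N=1$, then $T$ is the whole space and there is nothing to prove. Let $N\ge2$ and $\Delta=\mathcal X^*-\mathcal X$. Define

$$
B_k=Q_k\,\mathcal M_k(\mathcal X^*)\,\mathcal M_k(\mathcal X^*)^\dagger .
$$

The identity $AA^\dagger A=A$ gives

$$
B_k\mathcal X^*=Q_k\mathcal X^*. \tag{8}
$$

Since $Q_k\mathcal X=0$, we also have $B_k=Q_k\mathcal M_k(\Delta)\mathcal M_k(\mathcal X^*)^\dagger$. Therefore

$$
\|B_k\|\le\|Q_k\Delta\|_{\rm F}/\underline\lambda . \tag{9}
$$

By (8) and $\Pi_{k-1}\mathcal X=\mathcal X$,

$$
Q_k\Pi_{k-1}\mathcal X^*=B_k\Pi_{k-1}\mathcal X^*=B_k\mathcal X+B_k\Pi_{k-1}\Delta .
$$

Substituting into (2) yields

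$$
\mathcal X^*=\underbrace{\Pi_N\mathcal X^*+\sum_{k=1}^NB_k\mathcal X}_{\in\,T\text{ by Lemma 1}}\;+\;\sum_{k=1}^NB_k\Pi_{k-1}\Delta . \tag{10}
$$

The $k$th term of the last sum lies in the range of $Q_k\Pi_{k-1}$, so these terms are mutually orthogonal. As $P_T\mathcal X^*$ is the point of $T$ nearest to $\mathcal X^*$, inequality (9) gives

$$
\underline\lambda^2\,\|\mathcal X^*-P_T\mathcal X^*\|_{\rm F}^2\le\sum_{k=1}^N\|Q_k\Delta\|_{\rm F}^2\,\|\Pi_{k-1}\Delta\|_{\rm F}^2 .
$$

Each summand is at most $\|\Delta\|_{\rm F}^4$. The first two together are at most

$$
\|\Delta\|_{\rm F}^2\big(\|Q_1\Delta\|_{\rm F}^2+\|P_1\Delta\|_{\rm F}^2\big)=\|\Delta\|_{\rm F}^4 .
$$

The sum is therefore at most $(N-1)\|\Delta\|_{\rm F}^4$. ∎

### C.2. Proof of Lemma 4

Let $T$ be the tangent space at $\mathcal X^t$, and let $H$ be the restriction of $P_T\mathscr A^*\mathscr A$ to $T$. This operator is self-adjoint, and $\langle\mathcal V,H\mathcal V\rangle=\|\mathscr A(\mathcal V)\|_{\rm F}^2$ for $\mathcal V\in T$. By Lemma 1, its spectrum lies in $[1-R,1+R]$.

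Both updates have the form $\mathcal X^{t+0.5}=\mathcal X^t-M\mathcal G$. For RGN, the normal equations and $\mathcal X^t\in T$ give $M=H^{-1}$. For RGD, $M=\alpha_tI$, and $\mathcal G\in T$ gives $(1+R)^{-1}\le\alpha_t\le(1-R)^{-1}$. In both cases

$$
\|M\|\le\frac1{1-R},\qquad\|I-MH\|\le q .
$$

Put $\Delta=\mathcal X^*-\mathcal X^t$ and $\mathcal W=\mathcal X^*-P_T\mathcal X^*$, so that $\Delta=P_T\Delta+\mathcal W$. By (1),

$$
-\mathcal G=HP_T\Delta+P_T\mathscr A^*\big(\mathscr A(\mathcal W)+\mathcal E\big).
$$

Hence

$$
\mathcal X^{t+0.5}-\mathcal X^*=-(I-MH)P_T\Delta-\mathcal W+MP_T\mathscr A^*\big(\mathscr A(\mathcal W)+\mathcal E\big). \tag{11}
$$

Let $\mathcal V\in T$ have unit norm. By Lemma 1 and $\mathbf r^*\le\mathbf r$, each of $\mathcal V$ and $\mathcal W$ has Tucker rank at most $2\mathbf r$. Cauchy–Schwarz and Definition 1 give

$$
\big\langle\mathcal V,\mathscr A^*(\mathscr A(\mathcal W)+\mathcal E)\big\rangle
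\le\|\mathscr A(\mathcal V)\|_{\rm F}\|\mathscr A(\mathcal W)\|_{\rm F}+\xi
\le(1+R)\|\mathcal W\|_{\rm F}+\xi .
$$

Taking the supremum over $\mathcal V$ bounds the norm of $P_T\mathscr A^*(\mathscr A(\mathcal W)+\mathcal E)$ by the same quantity. So (11) implies

$$
\|\mathcal X^{t+0.5}-\mathcal X^*\|_{\rm F}\le q\,e_t+\frac{2\|\mathcal W\|_{\rm F}+\xi}{1-R}.
$$

Lemma 3 gives $\|\mathcal W\|_{\rm F}\le\sqrt{N-1}\,e_t^2/\underline\lambda$, and Lemma 2 multiplies the whole bound by $\gamma$. The result is (6). ∎
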